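\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}

\title{Algebraic independence for the KdV and string equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{remark}[theorem]{Remark}}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\kk{{\mathbf k}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cE{{\mathcal E}}
\def\mm{{\mathfrak m}}
\def\qq{{\mathfrak q}}
\def\fa{{\mathfrak a}}
\def\tr{\operatorname{tr}}
\def\Gal{\operatorname{Gal}}
\def\Spec{\operatorname{Spec}}
\let\D\partial
\let\e\varepsilon
\let\wt\widetilde

\begin{document}
\maketitle

\begin{abstract}
The KdV hierarchy and the string equation, restricted to finitely many
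times, form a system of order $2n$ known as the $n$th member of the first
Painlev\'e hierarchy. We prove that any distinct solutions of this system,
together with their derivatives of order less than $2n$, are algebraically
independent over the field of rational functions of the times. This extends
Nishioka's theorems on the first Painlev\'e equation to all $n$. It follows
that the system is strongly minimal, and that the truncations of Witten's
solution of KdV satisfy no algebraic differential equations in these times
besides the known ones.
\end{abstract}

\section{Introduction}

Witten's potential is the series
$$F(t_0,t_1,\dots)=\sum_{g,m}\frac1{m!}\sum_{k_1,\dots,k_m}
 t_{k_1}\dots t_{k_m}\int_{\overline{\mathcal M}_{g,m}}
 \psi_1^{k_1}\dots\psi_m^{k_m}.$$
Its derivative $U=\D^2F/\D t_0^2$ satisfies the KdV hierarchy and the string
equation \cite{W,Ko}. Kazarian~\cite{Ka} derived these equations, and the KP
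hierarchy for Hodge integrals, from the ELSV formula. One of his aims was to
describe how the known equations of the theory are related. Here we ask
whether the list of equations is complete.

If $t_k=0$ for $k>n+1$, the string equation becomes an ordinary differential
equation of order $2n$ in $t_0$, and the remaining KdV flows deform it. Can
this order be lowered, for $U$ or for any other solution? Can different
solutions be algebraically related? We show that both answers are negative.

For $n=1$ the system is the first Painlev\'e equation, and the first question
is Painlev\'e's problem of irreducibility. It was solved by Nishioka and
Umemura \cite{N1,U}. Later Nishioka~\cite{N2} proved that distinct solutions
are algebraically independent. Other Painlev\'e equations of order two are
treated in~\cite{NP}. Whether the higher equations define new functions was
asked, for example, in~\cite{Ku}. For $n\ge2$, the closest published result on
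individual solutions that I know is their transcendence, proved by
Shimomura~\cite{Sh} for the ordinary equations of the hierarchy.

Our method is to compare an arbitrary solution with the solutions given by a
genus expansion. We prove that the Zariski closure of every solution contains
one of these. The proof uses algebraic versions of two familiar ideas. The
first is Whitham averaging over the Jacobian of the spectral curve,
cf.~\cite{FFM}. The second is Melnikov's obstruction along a homoclinic orbit.
It appears as a shift of a WKB period, the same shift that underlies the
Fourier expansions of Painlev\'e tau functions, see e.g.~\cite{IILZ}. To pass
from three solutions to any number we use a theorem of Freitag, Jaoui and
Moosa~\cite{FJM}.

\section{Main results}

Define the differential polynomials $R_k$ in a function $u(x)$ by $R_0=1$ and
$$\D_xR_{k+1}=\tfrac14\D_x^3R_k+u\,\D_xR_k+\tfrac12u_xR_k,$$
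with no constant term for $k>0$. Thus $R_1=\frac12u$ and
$R_2=\frac18(u_{xx}+3u^2)$. Fix $n\ge1$, let $s=(s_0,\dots,s_n)$, $x=s_0$,
$\D_k=\D/\D s_k$, and consider the compatible system
\begin{equation}\label{sys}
2R_{n+1}+\sum_{k=0}^n(2k+1)s_kR_k=0,\qquad
\D_ku=2\,\D_xR_{k+1},\quad k=0,\dots,n.
\end{equation}
It expresses all derivatives of $u$ as polynomials in $s$ and
$u,\D_xu,\dots,\D_x^{2n-1}u$. By a differential field we mean an extension of
$\C(s)$ with commuting derivations extending the $\D_k$. The field of
meromorphic functions on a domain in $\C^{n+1}$ is an example.

\begin{theorem}\label{main}
Let $u_1,\dots,u_m$ be distinct solutions of~\eqref{sys} in a differential
field. Then the $2nm$ elements $\D_x^ju_i$, $1\le i\le m$, $0\le j<2n$, are
algebraically independent over $\C(s)$.
\end{theorem}

The solutions are not assumed to be generic. For $m=1$ the theorem says
that~\eqref{sys} generates a maximal differential ideal over $\C(s)$: any
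further algebraic differential equation either follows from~\eqref{sys} or
contradicts it.

\begin{corollary}\label{min}
Let $u$ be a solution of~\eqref{sys}.

{\rm(a)} Over any differential field $K$, the field generated by $u$ and its
derivatives has transcendence degree $0$ or $2n$.

{\rm(b)} The solution $u$ lies in no field obtained from $\C(s)$ by a finite
chain of differential extensions, each of which is a Picard--Vessiot extension
with constants $\C$ or has transcendence degree less than $2n$.
\end{corollary}

\emph{Proof}. Suppose that the degree in (a) is $r$, where $0<r<2n$. Let $Z$
be the Zariski closure of $(u,\dots,\D_x^{2n-1}u)$ over $\overline K$. The
generic point of $Z^m$ consists of $m$ distinct solutions. Since $Z$ is defined
over a finitely generated field, their transcendence degree over $\C(s)$ is at
most $rm+{\rm const}$. For large $m$ this contradicts the theorem.

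In (b), take the first step $K\subset K'$ at which $u$ becomes algebraic. By
(a) it is a Picard--Vessiot extension. The minimal polynomial of $u$ over $K'$
has infinitely many conjugates under the Galois group, since $u$ is
transcendental over $K$. So $\overline{K'}$ contains infinitely many solutions.
This is impossible, as its transcendence degree over $\C(s)$ is finite. The
corollary is proved.

\begin{corollary}\label{witten}
Set $t_k=0$ for $k>n+1$ in $U=\D^2F/\D t_0^2$. Then $U$ and its first $2n-1$
derivatives in $t_0$ are algebraically independent over
$\C(t_0,\dots,t_{n+1})$. Every algebraic differential equation for $U$ in the
variables $t_0,\dots,t_n$ over this field follows from the KdV and string
equations.
\end{corollary}

Indeed, put $u=2U$ and $s_k=(t_k-\delta_{k,1})/(2k+1)!!$. Witten's equations
become~\eqref{sys}, except that $R_{n+1}$ has the coefficient $(2n+3)s_{n+1}$.
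This coefficient is normalized by a rescaling over the field of constants
$\overline{\C(t_{n+1})}\simeq\C$. The independence also holds for the
generating series of Hodge integrals in~\cite{Ka}, written in the variables
$T_k$. The lowest term of a relation with respect to the Hodge parameter would
be a relation for~$U$.

\medskip
Theorem~\ref{main} rests on two statements about the genus expansion. Let $\kk$
be the algebraic closure of $\C(s)$ and let
$\F=\bigcup_N\kk((\hbar^{1/N}))$, with the $\D_k$ acting on the coefficients.
Replace each $\D_k$ in~\eqref{sys} and in the $R_k$ by $\hbar\D_k$. Let $P$ be
the affine space with coordinates $q_j=(\hbar\D_x)^ju$, $0\le j<2n$. The system
extends the $\D_k$ to derivations of $\F[P]$. A closed subvariety of $P_\F$,
possibly reducible, is called \emph{invariant} if they preserve its ideal. An
invariant point is the same as a solution in $\F$.

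At $\hbar=0$ the string equation reads $\Phi(u)=0$, where
$$\Phi(v)=\beta_{n+1}v^{n+1}+\sum_{k=0}^n(k+\tfrac12)\beta_ks_kv^k,
 \qquad \beta_k=4^{-k}\tbinom{2k}{k}.$$
This is the general polynomial of degree $n+1$. Denote its roots by
$v_0,\dots,v_n\in\kk$ and put $L=\C(v_0,\dots,v_n)$.

\begin{theorem}\label{formal}
For each $i$ there is a unique solution $u^{(i)}=v_i+O(\hbar)$ in
$\kk[[\hbar]]$. It lies in $L[[\hbar]]$. The $2n(n+1)$ series
$\D_x^ju^{(i)}$, $0\le j<2n$, are algebraically independent over
$\C(s,\hbar)$.
\end{theorem}

\begin{theorem}\label{contain}
Every nonempty invariant subvariety $V\subset P_\F$ contains one of the points
$u^{(i)}$. If $V$ has no isolated points and is defined over
$L((\hbar^{1/N}))$ for some $N$, then it contains all of them.
\end{theorem}

Let us deduce Theorem~\ref{main} for $m\le n+1$, by induction on $m$. Put
$\e=\hbar^{1/(2n+3)}$. The substitution
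$$s_k\mapsto\e^{2k-2n-2}s_k,\qquad \D_x^ju\mapsto\e^{-j-2}q_j$$
turns~\eqref{sys} into the system with $\hbar$. Let $K$ be the differential
field generated by $u_1,\dots,u_{m-1}$. By the induction hypothesis and
Theorem~\ref{formal}, the substitution embeds $K$ in $L((\e))$ so that $u_i$
corresponds to $u^{(i)}$, $1\le i<m$. The Zariski closure of $u_m$ over $K$
becomes an invariant variety $V$, irreducible over $K$.

If $\dim V=0$, then the point $u^{(i)}$ contained in $V$ is algebraic over $K$.
Hence $1\le i<m$, so this point is $K$-rational and $u_m=u_i$. This is
excluded. Therefore $\dim V>0$ and $V$ contains $u^{(0)}$. Since $u^{(0)}$ is a
generic point of $P$ over $K$, we get $V=P$, as required. Larger $m$ are
treated in Section~\ref{many}.

\begin{remark}
Theorem~\ref{main} concerns the whole system~\eqref{sys}. If $s_1,\dots,s_n$
are frozen at numerical values, one is left with a single ordinary equation. I
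have not proved the analogous statement for that equation, since the argument
of Section~\ref{aver} needs the higher flows.
\end{remark}

\section{The Lax form and the Mumford system}\label{lax}

We first recall the standard matrix form of~\eqref{sys}, see~\cite{Mo}
and~\cite[Sections 3, 5, 6]{T}. Let $\cP$ be the space of matrices
$$A(z)=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad
 \deg a<n,\quad b=z^n+b_1z^{n-1}+\dots+b_n,\quad c=z^{n+1}+\cdots.$$
Put $f=a^2+bc=\frac12\tr A^2$ and define functions $s_k$ on $\cP$ by
\begin{equation}\label{times}
\sqrt f=z^{n+1/2}+\sum_{k=0}^n(k+\tfrac12)s_kz^{k-1/2}+O(z^{-3/2}).
\end{equation}
Fixing $s$ fixes the coefficients of $z^n,\dots,z^{2n}$ in $f$. Denote the
remaining coefficients by $H=(H_1,\dots,H_n)$. Let $\theta_j$ be the
coefficient of $z^{n+1/2-j}$ in~\eqref{times}. The formulas
$$b=\sum_{j+l\le n}\theta_jR_lz^{n-j-l},\qquad a=-\tfrac12\hbar\D_xb,\qquad
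 c=\hbar\D_xa+(z-u)b$$
identify $P$ with the fibre of $\cP$ over $s$. In terms of the derivations
$D_k=\hbar\sum_{j\le k}\theta_j\D_{k-j}$ the system becomes
\begin{equation}\label{Lax}
D_kA=X_kA+\hbar\,Y_kA,\qquad X_kA=[B_k,A],\quad Y_kA=\D_zB_k,
\end{equation}
where $B_k=[z^{k-n}A]_+-b_{k+1}E_{21}$ and $b_{n+1}=0$. Here $[\ ]_+$ is the
polynomial part and $E_{21}$ is a matrix unit. (In the notation of~\cite{T},
$B_k=\sum_j\theta_jU_{k-j}$.) In particular,
$$B_0=\begin{pmatrix}0&1\\z-u&0\end{pmatrix},\qquad
 X_0b=-2a,\qquad X_0a=c-(z-u)b.$$
Give $z,a,b,c$ the weights $2,\ 2n+1,\ 2n,\ 2n+2$. Then all coordinates on
$\cP$ have positive weights, and $X_k$, $Y_k$ have weights $2k+1$, $2k-2n-2$.

The vector fields $X_k$ preserve $f$ and form the Mumford system~\cite{Mu}. In
the rest of this section the ground field is any algebraically closed field of
characteristic zero. We use freely that, in characteristic zero, a derivation
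preserving an ideal preserves its minimal primes.

Put $X(\zeta)=\sum_{k<n}\zeta^{n-1-k}X_k$, and define $Y(\zeta)$ and $B(\zeta)$
in the same way. Then
$$B(\zeta)=\frac{A(z)-A(\zeta)}{z-\zeta}-b(\zeta)E_{21},$$
\begin{equation}\label{Yf}
Y(\zeta)f(z)=\frac{f'(z)}{z-\zeta}-\frac{2f(z)}{(z-\zeta)^2}
 +\frac{\tr A(z)A(\zeta)}{(z-\zeta)^2}.
\end{equation}
If $b$ has distinct roots $\lambda_i$, then $A$ is determined by $f$ and the
points $(\lambda_i,\mu_i)$, $\mu_i=a(\lambda_i)$, of the irreducible curve
$\mu^2=f(\lambda)$. Any points with distinct $\lambda_i$ occur. For one of
these points $(\lambda,\mu)$ we have
\begin{equation}\label{move}
X(\lambda)b=-\frac{2\mu\,b}{z-\lambda},\qquad
X(\lambda)a=\frac{c(\lambda)\,b}{z-\lambda}.
\end{equation}
Thus $X(\lambda)$ moves this point with $\dot\lambda=2\mu$ and fixes the
others.

If $A=g\wt A$ with $g$ a monic polynomial, then $\wt A$ belongs to the Mumford
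system with $n-\deg g$ in place of $n$. We mark the objects of that system by
a tilde. On such matrices $X(\zeta)=g(\zeta)\wt X(\zeta)$.

Write $f=g^2h$, where $h$ is squarefree of degree $2\gamma+1$. Let $\cO_f$ be
the set of matrices $g\wt A$ such that $\wt f=h$ and $\wt b$ has distinct
roots. For $\gamma=0$ it is a point.

\begin{lemma}\label{orbit}
Let $Z\subset\cP$ be closed and invariant under all $X_k$. Then
$\cO_f\subset Z$ for every $f\in f(Z)$, and the set $f(Z)$ is closed.
\end{lemma}

\emph{Proof}. Take a monic $g_1$ of maximal degree dividing some matrix of $Z$
over $f$. Put $f_1=f/g_1^2$. The matrices $\wt A$ over $f_1$ with
$g_1\wt A\in Z$ form a closed invariant set $Z_1$, and none of them vanishes at
any value of $z$.

Let $\lambda$ be a root of $\wt b$ at a generic point of $Z_1$. Then
$\wt b'(\lambda)\wt X_0\lambda=2\wt a(\lambda)$. If $\wt X_0\lambda=0$, we get
$\wt a(\lambda)=0$ and, differentiating again, $\wt c(\lambda)=0$. This is
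impossible. So $\lambda$ is not constant, $\wt a(\lambda)^2=f_1(\lambda)\ne0$,
and the root is simple. By~\eqref{move}, the set $Z_1$ contains all matrices
over $f_1$ for which $\wt b$ has distinct roots. If $f_1$ had a multiple root
$z_0$, the choice $(\lambda_1,\mu_1)=(z_0,0)$ would give a matrix vanishing at
$z_0$. Hence $f_1=h$ and $\cO_f\subset Z$.

Now consider an arc $f_\tau=g_\tau^2h_\tau$ whose generic point is in $f(Z)$.
The monic factors have limits as $\tau\to0$. Choose distinct constants
$\lambda_i$ and put $\mu_i=\sqrt{h_\tau(\lambda_i)}$. This gives an arc in $Z$
having a limit over $f_0$. The lemma is proved.

\begin{lemma}\label{period}
Let $\psi$ be an algebraic function on $\cO_f$ and let $\varphi$ be a linear
functional on polynomials in $z$. Suppose that $X_k\psi-\varphi(Y_kf)$ is
constant on $\cO_f$ for every $k<n$. Then $\varphi(gz^i)=0$ for
$0\le i<\gamma$. If $\varphi=0$, then the constants vanish.
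\end{lemma}

\emph{Proof}. For $\gamma=0$ the $X_k$ vanish on $\cO_f$ and there is nothing
to prove. Let $\gamma>0$. By~\eqref{Yf}, the polynomial
$Y(\zeta)f-g(z)g(\zeta)\wt Y(\zeta)\wt f$ is constant on $\cO_f$. Put
$\wt\varphi(\cdot)=\varphi(g\,\cdot)$. Then
$$\wt X(\zeta)\psi=\wt\varphi\bigl(\wt Y(\zeta)\wt f\,\bigr)+C(\zeta),$$
where $C$ is a polynomial of degree less than $\gamma$ with constant
coefficients.

Let one point $(\lambda,\mu)$ run over the smooth curve $\mu^2=h(\lambda)$,
keep the others fixed in general position, and set $\zeta=\lambda$.
By~\eqref{move}, the last term of~\eqref{Yf} is the derivative of
$\wt a(z)/(z-\lambda)$ along $\wt X(\lambda)$. The polynomial part in $z$ of
the first two terms is $\sum_iK_i(\lambda)z^i$, where
$$K_i(\lambda)=\sum_l(i-l)\,h_{i+l+2}\,\lambda^l,\qquad h=\sum_mh_mz^m.$$
Thus $K_i$ has degree exactly $2\gamma-1-i$. The form
$$\Bigl(\sum_i\wt\varphi(z^i)K_i(\lambda)+C(\lambda)\Bigr)\frac{d\lambda}{2\mu}$$
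has an algebraic primitive and hence, by taking the trace, a rational one. The
forms $\lambda^ld\lambda/\mu$, $0\le l<2\gamma$, are independent modulo exact
forms. So the polynomial in parentheses is zero. Both assertions follow by
comparing degrees. The lemma is proved.

\section{The genus expansion}\label{genus}

This section contains the proof of Theorem~\ref{formal}.

Let $\cH$ be the affine space over $\kk$ of polynomials $f$
satisfying~\eqref{times}. Let $\Sigma_\gamma\subset\cH$ be the closed set of
polynomials divisible by the square of a polynomial $g$ of degree $n-\gamma$.
Tangent vectors at a general point of any component are divisible by $g$ and
have degree less than $n$. Hence
\begin{equation}\label{dim}
\dim\Sigma_\gamma\le\gamma .
\end{equation}
This also holds when $s$ is replaced by $0$.

Let $f=g^2(z-v)$. Divide~\eqref{times} by $\sqrt{z-v'}$ and take the
coefficient of $z^{-1}$. We find that $f\in\cH$ if and only if
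\begin{equation}\label{gPhi}
\Phi(v)=0,\qquad
g(z)=\sum_{l=0}^n\frac{\Phi^{(l+1)}(v)}{(l+1)!\,\beta_{l+1}}\,(z-v)^l.
\end{equation}
So $\Sigma_0$ consists of $n+1$ polynomials $f_i=g_i^2(z-v_i)$. Denote by $p_i$
the only point of $\cO_{f_i}$, by $z_{i1},\dots,z_{in}$ the roots of $g_i$, and
put $\kappa_{ij}=\sqrt{z_{ij}-v_i}$.

\begin{lemma}\label{nodes}
{\rm(a)} For fixed $i$ the $\kappa_{ij}$ are algebraically independent over
$\C$. The $2n(n+1)$ elements $\pm\kappa_{ij}$ are distinct and form one orbit
of $\Gal(\kk/\C(s))$.

{\rm(b)} The polynomial $g_i$ is irreducible over $L$.

{\rm(c)} Every irreducible component of $\Sigma_\gamma$ contains one of the
$f_i$. Any two of the $f_i$ lie on a common irreducible component of
$\Sigma_1$.
\end{lemma}

\emph{Proof}. (a) By~\eqref{gPhi}, the field $\C(s,v_i)$ is freely generated by
$v_i$ and the coefficients of $g_i$. This gives the independence and the
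transitivity on triples $(i,j,\pm)$. It remains to find a value taken only
once. Let $v_0$ and $v_1$ collide, the other roots staying distinct. We have
$g_i(v_i)=2\Phi'(v_i)$ and $g_i'(v_i)=\frac43\Phi''(v_i)$. So exactly two of
the $\kappa_{ij}^2$ tend to zero. They are asymptotic to
$\pm\frac34(v_0-v_1)$ and hence are different.

(b) Put $y=z-v_i$ and $d_l=v_l-v_i$ for $l\ne i$. Then $g_i$ is homogeneous in
$y,d$, is symmetric in the $d_l$, has degree one in each of them, and is not
divisible by $y$. Its irreducible factors therefore define a partition of the
variables $d_l$ invariant under all permutations. So either $g_i$ is
irreducible, or $n\ge2$ and $g_i=\prod_l(y-\alpha d_l)$. In the second case
$\beta_{l+1}/\beta_l=(2l+1)/(2l+2)$ would take the same value for $l=1,2$,
which is false.

(c) The set $\Sigma_\gamma$ is the image of the generic fibre of the map
$(g,h)\mapsto s$, defined on the affine space of pairs of monic polynomials of
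degrees $n-\gamma$ and $2\gamma+1$. Hence its components are conjugate over
$\C(s)$. One of them meets $\Sigma_0$, so all do.

For the second assertion take $s^*\in\C^{n+1}$ at which $\Phi$ has a root $v$
of multiplicity exactly two. The corresponding $f$ equals $g^2h$ with
$h=(z-v)^3$ and $g(v)\ne0$. The variations $g(2h\,\delta g+g\,\delta h)$ fill
$g\,\C[z]_{\le n+1}$. So the map $(g,h)\mapsto s$ is a submersion at this
point, and its nearby local fibres are discs. For generic $s$ near $s^*$, the
two colliding polynomials $f_i$ come from the same disc. The Galois group
$S_{n+1}$ takes this pair to any other. The lemma is proved.

\medskip
Fix $i$ and omit it from the notation. At the point $p$ we have $u=v$ and
$A=gB_0$, so $X_0$ vanishes there. For each $j$ consider the one-soliton curve
$\Gamma_j\subset P$. It consists of the matrices
$\frac{g}{z-z_j}\wt A$ with
\begin{equation}\label{soliton}
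\wt f=(z-z_j)^2(z-v),\qquad \wt b=z-v-\sigma^2,\qquad
\wt a=\sigma(\sigma^2-\kappa_j^2),\qquad \sigma\in\kk.
\end{equation}
This curve is invariant under $X_0$. It has two smooth branches at $p$,
corresponding to $\sigma=\pm\kappa_j$.

The matrix $B_0(z_j)$ at $p$ has the eigenvectors $(1,\pm\kappa_j)$. Write
$A(z_j)$ in this basis and denote its off-diagonal entries by $\xi_j,\eta_j$.
They are functions on $P$ vanishing at $p$. Since
$X_0A(z_j)=[B_0(z_j),A(z_j)]$, we have
\begin{equation}\label{linear}
X_0\xi_j=2\kappa_j\xi_j+\cdots,\qquad X_0\eta_j=-2\kappa_j\eta_j+\cdots,
\end{equation}
up to terms of second order. On $\Gamma_j$,
$$\wt A(z_j)=(\kappa_j^2-\sigma^2)
 \begin{pmatrix}-\sigma&1\\-\sigma^2&\sigma\end{pmatrix},$$
and the last matrix is nilpotent with kernel spanned by $(1,\sigma)$. So
$d\xi_j$ is nonzero on one branch and $d\eta_j$ on the other. The eigenvalues
in~\eqref{linear} are distinct, hence the $2n$ functions $\xi_j,\eta_j$ are
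local coordinates at $p$.

\medskip
\emph{Proof of Theorem~{\rm\ref{formal}}}. The linear part of $X_0$ at $p_i$
is invertible. So equation~\eqref{Lax} with $k=0$ can be solved uniquely, order
by order in $\hbar$, starting from $p_i$. As the flows commute, the error in
any other equation of the system satisfies the linearization of this one. For
the same reason the linearization has no nonzero solution in $\F$. This gives
$u^{(i)}$. By uniqueness its coefficients lie in $\C(s,v_i)$.

We next show that $u^{(i)}$ is not algebraic over $\C(s,\hbar)$. Expand it near
$s=(0,-\frac13,0,\dots,0)$, taking the branch of $v_i$ that vanishes there.
This is a simple root of $\Phi$, so the string equation yields a power series
in all the variables. If it were algebraic it would converge. On the $x$-axis
through this point the equation is $u=2x+4R_{n+1}$.

The polynomial $R_{n+1}$ has nonnegative coefficients. Indeed, up to a positive
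factor it is a heat kernel coefficient of $\D_x^2+u$, and the Feynman--Kac
formula expresses its coefficients through moments of the Brownian bridge. It
also contains a positive multiple of $\hbar^{2n}\D_x^{2n}u$. Therefore $u$
dominates $C^l\hbar^{2nl}\D_x^{2nl}v$ coefficientwise, for some $C>0$ and all
$l$, where $v=2x+4\beta_{n+1}v^{n+1}$. By Lagrange inversion, the coefficient
of $x^{2nl+1}$ in $v$ is at least $C_1^l$ with $C_1>0$. So the coefficient of
$\hbar^{2nl}x$ in $u$ is at least $(CC_1)^l(2nl+1)!$, and the series diverges.

Let $Z\subset P^{n+1}$ be the Zariski closure over $\C(s,\hbar)$ of the point
$(u^{(0)},\dots,u^{(n)})$. It is smooth at this point, and its conormal space
$E$ is preserved by $D_0$. The reduction $\overline E$ of $E$ at $\hbar=0$ has
the same dimension and is preserved by the linear part~\eqref{linear}. By
Lemma~\ref{nodes}(a) it is a sum of eigenlines.

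An element of $\Gal(\kk/\C(s))$ permutes the $u^{(i)}$, so the corresponding
permutation of factors preserves $Z$. It follows that the set of eigenvalues
occurring in $\overline E$ is Galois stable. Thus $E$ is zero or the whole
space. The second case would make the $u^{(i)}$ algebraic. Hence $Z=P^{n+1}$,
and the theorem is proved.

\section{Averaging}\label{aver}

Let $V\subset P_\F\subset\cP_\F$ be a nonempty invariant subvariety. It is
defined over $\kk((\e))$ for some $\e=\hbar^{1/N}$. Denote by $\cV$ its closure
in $\cP\times\Spec\kk[[\e]]$ and by $V_0$ the special fibre. The points of
$V_0$ are the reductions of those points of $V$ whose coordinates have no
poles in $\hbar$. The $D_k$ preserve the ideal of $\cV$, so $V_0$ is invariant
under the $X_k$.

\begin{proposition}\label{reduction}
The set $V_0$ contains one of the points $p_i$.
\end{proposition}

\emph{Proof}. A priori $V_0$ may be empty, so we begin by rescaling. Multiply
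each coordinate of weight $w$ by $\hbar^{rw}$, where $r\ge0$ is the least
rational number for which the reduction becomes nonempty. The least value
exists because the valuation vectors of the points of $V$ in each coordinate
torus are the rational points of a finite union of closed rational polyhedra
\cite[Chapter 3]{MS}.

We keep the notation $\cV$, $V_0$, $\cH$ after rescaling, and write $D_k$ for
$\hbar^{r(2k+1)}D_k$. Then
$$D_kA=X_kA+\hbar_1Y_kA,\qquad \hbar_1=\hbar^{1+r(2n+3)}.$$
On scalars, $D_k$ kills $\e$ and acts as a positive power of $\e$ times a
derivation of $\kk$. We denote this action by $\delta_k$. If $r>0$, the times
vanish on $V_0$, and $\cH$ is defined with $s=0$.

Let $W$ be a component of $f(V_0)\subset\cH$ of maximal dimension $d$. Write
its generic point as $f=g^2h$, with $h$ squarefree of degree $2\gamma+1$. The
main step is to prove that
\begin{equation}\label{claim}
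d\ge\gamma.
\end{equation}

Choose $y_1,\dots,y_d$ among the $H_l$ which are algebraically independent on
$W$. Let $\kk'$ be a finite extension of $\kk(y)$ and let $\Lambda$ be the
normalization of $\cO(\cV)\otimes_{\kk[y]}\kk'$. Replacing $\e$ by a root, we
may assume that $\Lambda/\e\Lambda$ is reduced. Enlarging $\kk'$, we may assume
that the connected components of its spectrum are geometrically connected.
Choose a connected component $Z$ meeting the preimage of the generic point of
$W$, and localize $\Lambda$ so as to remove the others.

Since $d$ is maximal, $H$ takes finitely many values on $Z$, and so is
constant. Thus $Z$ is finite over the fibre of $\cP_{\kk'}$ above $f$. The
derivations $D_k$ extend to $\Lambda$ by Seidenberg's theorem~\cite{Se}. On $Z$
they induce $\kk'$-linear vector fields lifting the $X_k$. For
$C\in\kk'[\e]$ we have
\begin{equation}\label{Dc}
D_kC=\delta_kC+\hbar_1\sum_i\frac{\D C}{\D y_i}\,Y_ky_i,
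\end{equation}
where $\delta_k$ is extended to $\kk'$ by $\delta_ky_i=0$.

Work for a moment over the algebraic closure of $\kk'$. By Lemma~\ref{orbit},
the image of every nonempty closed invariant subset of $Z$ contains $\cO_f$.
In particular, $Z$ has an irreducible invariant subvariety which is a finite
cover of the closure of $\cO_f$. We can apply Lemma~\ref{period} on it.

It follows that \emph{a regular function $\psi$ on $Z$ with constant
$X_0\psi,\dots,X_{n-1}\psi$ is constant}. Indeed, these constants vanish by
Lemma~\ref{period}. So the level sets of $\psi$ are invariant, and each
nonempty one meets the finite fibre over a given point of $\cO_f$. Hence $\psi$
takes finitely many values on the connected reduced variety $Z$.

We claim that each $H_l$ is congruent modulo $\hbar_1\Lambda$ to some
$C_l\in\kk'[\e]$. Suppose that $H_l-C_l=\e^m\psi$ with $\psi\in\Lambda$, and
that $\e^{m+1}$ divides $\hbar_1$. By~\eqref{Dc},
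$$\e^mD_k\psi\equiv-\delta_kC_l\pmod{\hbar_1}.$$
The right-hand side lies in $\kk'[\e]$. So the restrictions of the $X_k\psi$ to
$Z$ are constant, and $\psi|_Z$ is constant. We absorb this constant in $C_l$
and increase $m$. The claim follows by induction.

Now write $H_l-C_l=\hbar_1\psi_l$ and apply~\eqref{Dc} once more. On $Z$ we get
$$X_k\psi_l=\varphi_l(Y_kf)+{\rm const},\qquad
 \varphi_l=dH_l-\sum_i\frac{\D C_l}{\D y_i}\Big|_{\e=0}dy_i.$$
The common kernel of the $\varphi_l$ on polynomials of degree less than $n$ is
the tangent space to $W$. By Lemma~\ref{period} it contains
$g,gz,\dots,gz^{\gamma-1}$. This proves~\eqref{claim}.

By~\eqref{dim} and~\eqref{claim}, the closed set $W$ is a component of
$\Sigma_\gamma$. Suppose that $r>0$. Then $\Sigma_\gamma$ and its components
are invariant under the weighted scaling, so $z^{2n+1}\in W$. By
Lemma~\ref{orbit}, $V_0$ contains the origin of $\cP$. Hence $V$ has a point
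all of whose rescaled coordinates have positive valuation. This contradicts
the minimality of $r$.

Thus $r=0$. By Lemma~\ref{nodes}(c), the set $W$ contains some $f_i$. Then
$p_i\in V_0$ by Lemma~\ref{orbit}. The proposition is proved.

\section{The soliton loop}\label{loop}

In this section we prove Theorem~\ref{contain}. Suppose that $p=p_i\in V_0$,
and again omit the index $i$. Let $(R,\mm)$ be the completed local ring of
$P\times\Spec\kk[[\e]]$ at $p$, let $I$ be the ideal of $\cV$, and put $D=D_0$.

Grade $R=\kk[[\e,\xi,\eta]]$ by $\Z^n$, with $\deg\e=0$, $\deg\xi_j=e_j$,
$\deg\eta_j=-e_j$. By Lemma~\ref{nodes}(a),
$\langle\alpha,\kappa\rangle\ne0$ for $0\ne\alpha\in\Z^n$. The
Poincar\'e--Dulac procedure therefore corrects $\xi_j,\eta_j$ by elements of
$\e R+\mm^2$ so that $D$ preserves the grading. The action of $D$ on $\kk$ does
not interfere, since it raises the order in $\e$. We use the corrected
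coordinates from now on.

\emph{Every ideal of $R$ preserved by $D$ is homogeneous.} To see this, work
modulo $\mm^M$. The operator $D-2\langle\beta,\kappa\rangle$ is nilpotent in
degree $\beta$. In every other degree it multiplies initial forms by a nonzero
scalar. Given an element $G$ of the ideal, a suitable product of these
operators produces a homogeneous element of the ideal whose initial form is
proportional to that of any prescribed component of $G$. Subtracting multiples
of such elements raises the order of $G$, and the assertion follows by
induction.

In particular, the ideal of the solution $u^{(i)}$ is $(\xi,\eta)$. The two
branches of $\Gamma_j$ are the axes of $\xi_j$ and $\eta_j$ in $\{\e=0\}$. The
part of degree zero of $R$ is $R_0=\kk[[\e,\pi_1,\dots,\pi_n]]$, where
$\pi_j=\xi_j\eta_j$.

\medskip
We now construct WKB periods. Let $\Lambda$ be a $\kk[[\e]]$-algebra, complete
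with respect to an ideal $\fa\ni\e$. Let $A$ be a $\Lambda$-point of $P$ with
$f\equiv g^2(z-v)$ modulo $\fa$. For a root $z_l$ of $g$, work over the ring
$$\varprojlim_M\,(\Lambda/\fa^M)((z-z_l)).$$
Let $w=\sqrt{z-v}=\kappa_l+\cdots$. Modulo $\fa$, the matrix $A$ has the
eigenvalues $\pm gw$, whose difference is invertible. Suppose that a unimodular
eigenvector $\bar\chi$ with eigenvalue $gw$ is given modulo $\fa$. Then it
lifts to a vector $\chi$ such that
$$(A-\hbar\D_z)\chi=S\chi$$
for a scalar $S$, and the line spanned by $\chi$ is unique. Indeed, take a
basis in which $A$ is diagonal modulo $\fa$, and let $\chi=(1,y)$. The equation
$$A_{21}+(A_{22}-A_{11})y-A_{12}y^2=\hbar\D_zy$$
has a unique solution $y\equiv0$ modulo $\fa$.

Multiplying $\chi$ by a unit $G$ subtracts $\hbar G'/G$ from $S$. If
$G\equiv1$, then $G'/G$ is a derivative. So the residue of $S\,dz$ depends only
on $\bar\chi$. We call it the \emph{period} of $\bar\chi$ at $z_l$. It is
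compatible with homomorphisms of pairs $(\Lambda,\fa)$.

Let $\nu_l\in R$ be the period of $(1,w)$ at $z_l$ for the pair $(R,\mm)$.

\begin{lemma}\label{nu}
We have $\nu_l\in R_0$ and $\nu_l\equiv c_l\pi_l$ modulo $(\e)+(\pi)^2$, with
$c_l\in\kk^*$. In particular, $R_0=\kk[[\e,\nu_1,\dots,\nu_n]]$.
\end{lemma}

\emph{Proof}. By~\eqref{Lax}, the operators $D-B_0$ and $A-\hbar\D_z$ commute.
On the quotient by the line of $\chi$, the operator $A-\hbar\D_z-S$ is
injective. Hence $(D-B_0)\chi=G\chi$ for some $G$, and $DS=-\hbar\D_zG$. Thus
$D\nu_l=0$, and so $\nu_l$ has degree zero.

Modulo $\e$, the element $\nu_l$ is the residue of $\sqrt f\,dz$ around the two
roots of $f$ near $z_l$. This is a unit times the critical value of $f$ near
$z_l$. At $p$, the derivative $\D_zA(z_l)$ is a nonzero diagonal matrix in the
basis $(1,\pm\kappa_l)$. So the critical value of $\frac12\tr A^2$ is congruent
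modulo $\mm^3$ to the product of the off-diagonal entries of $A(z_l)$. The
lemma is proved.

\medskip
Let $\qq$ run over the minimal primes of $IR$. They are homogeneous, and they
do not contain $\e$ because $\cV$ is flat. Fix $j$, and let $J_\pm\subset R$ be
the ideals of the branches $\sigma=\pm\kappa_j$ of $\Gamma_j$. Define closed
subsets $N$ and $N_\pm$ of $\Spec R_0$ by the ideals
$$I_0=R_0\cap\bigcap_{\qq}\qq,\qquad
 I_\pm=R_0\cap\bigcap_{\qq\subset J_\pm}\qq.$$
A homogeneous element that is nonzero on the $\xi_j$-axis is a power of $\xi_j$
times a unit. So a prime $\qq$ not containing $\xi_j$ lies in the ideal of this
axis, and likewise for $\eta_j$. Therefore $N$, $N_+$ and $N_-$ coincide
outside the hypersurface $\Pi=\{\pi_j=0\}$.

\begin{lemma}\label{shift}
The substitution $\tau:\nu_j\mapsto\nu_j-\hbar$ takes $I_+$ to $I_-$.
\end{lemma}

\emph{Proof}. Here we use that $V$ is algebraic and that both branches belong
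to one irreducible curve. By~\eqref{soliton}, an eigenvector along $\Gamma_j$
is
$$\bar\chi=\bigl(w+\sigma,\ w(w+\sigma)+\sigma^2-\kappa_j^2\bigr).$$
The ideal generated by its entries contains $w^2-\kappa_j^2=z-z_j$. Hence
$\bar\chi$ is unimodular over $\kk[\sigma]((z-z_l))$ for every $l$.

Let $\Lambda$ be the completed local ring of $P\times\Spec\kk[[\e]]$ at the
generic point of $\Gamma_j$. Let $\rho=(\rho_1,\dots,\rho_n)$ be the periods of
$\bar\chi$ in $\Lambda$, and let $\rho^\pm$ be its periods for the pairs
$(R,J_\pm)$. Modulo $\mm$ the vector $\bar\chi$ becomes
$(w\pm\kappa_j)(1,w)$. Among the factors $w\pm\kappa_j$ at the points $z_l$,
only $w-\kappa_j$ at $z_j$ vanishes, and its zero is simple. Consequently
$$\rho^+=\nu,\qquad \rho^-=\nu-\hbar e_j.$$

Let $\Lambda_\pm$ be the completion of the local ring $R_{J_\pm}$. The maps
$\Lambda\to\Lambda_\pm$ are faithfully flat and take $\rho$ to $\rho^\pm$. Also
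$I_\pm=R_0\cap\sqrt{I\Lambda_\pm}$. So for a power series $G$ in $n$ variables
over $\kk[[\e]]$, each of the two conditions $G(\rho^\pm)\in I_\pm$ is
equivalent to $G(\rho)\in\sqrt{I\Lambda}$. The lemma is proved.

\begin{lemma}\label{cylinder}
The ideal of every irreducible component of $N_\pm$ is preserved by
$\D/\D\nu_j$.
\end{lemma}

\emph{Proof}. It suffices to consider a component $Z$ of $N_+$. Let $\tau$ act
on closed sets through their ideals. For $m\ne0$, the difference
$\tau^m\pi_j-\pi_j$ is $\hbar$ times a unit. As $Z$ is not contained in
$\{\e=0\}$, at most one of the sets $\tau^mZ$, $m\in\Z$, lies in $\Pi$.

If none with $m\ge1$ does, then $\tau Z$ is a component of $N_-$, hence of
$N_+$, and the same holds in turn for $\tau^2Z,\tau^3Z,\dots$. Otherwise none
with $m\le0$ does. Then $Z$ is a component of $N_-$, hence $\tau^{-1}Z$ is a
component of $N_+$, and so on. There are finitely many components, so in both
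cases $\tau^mZ=Z$ for some $m>0$. The ideal of $Z$ is then preserved by
$\log\tau^m=-m\hbar\,\D/\D\nu_j$. It is prime and does not contain $\hbar$. The
lemma is proved.

\medskip
\emph{Proof of Theorem~{\rm\ref{contain}}}. Each component of $N$ either lies
in $\Pi$ or is a component of $N_+$. By Lemma~\ref{cylinder}, the ideal $I_0$
is preserved by $\pi_j\,\D/\D\nu_j$. This holds for every $j$, so $I_0$ is
preserved by
$$\cE=\sum_jc_j\pi_j\frac{\D}{\D\nu_j}.$$
By Lemma~\ref{nu}, this operator multiplies a monomial $\e^l\pi^\alpha$ by
$|\alpha|$, up to terms of higher order lying in $(\pi)$.

Write $G\in I_0$ as $G_0+G_1$, with $G_0\in\kk[[\e]]$ and $G_1\in(\pi)$. The
operators $1-\cE/m$, $m\ge1$, fix $G_0$, and suitable products of them make the
order of $G_1$ arbitrarily large. Hence $G_0\in I_0$. Since $I_0$ contains no
power of $\e$, we get $G_0=0$. Thus $I_0\subset(\pi)$, and by homogeneity
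$IR\subset(\xi,\eta)$. We have proved that
\begin{equation}\label{lift}
p_i\in V_0\quad\Longrightarrow\quad u^{(i)}\in V.
\end{equation}
Together with Proposition~\ref{reduction}, this gives the first assertion.

Suppose now that $V$ has no isolated points. Then some $\qq$ does not contain
all of the $\xi_j,\eta_j$. For a suitable $j$, one of the sets $N_\pm$ is
therefore nonempty. By Lemma~\ref{cylinder}, $N$ contains the axis
$\{\e=0,\ \nu_l=0\text{ for }l\ne j\}$.

Modulo $\e$ the functions $H_l$ are first integrals, so they have degree zero
and are power series in $\nu$. Conversely, the $\nu_l$ are power series in
$H-H(p)$. So $\nu$ is a system of formal coordinates on $\cH$ at $f_i$, in
which $\Sigma_1$ is the union of the $n$ axes. A polynomial in $H$ vanishing on
$V_0$ has a power lying in $I_0$ modulo $\e$. Hence the closed set $f(V_0)$
contains the $j$th branch of $\Sigma_1$ at $f_i$.

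If $V$ is defined over $L((\e))$, then $f(V_0)$ is stable under $\Gal(\kk/L)$.
By Lemma~\ref{nodes}(b) it contains all $n$ branches. By Lemma~\ref{nodes}(c)
it contains $f_0,\dots,f_n$. Lemma~\ref{orbit} gives $p_0,\dots,p_n\in V_0$,
and~\eqref{lift} completes the proof.

\section{From three solutions to any number}\label{many}

It remains to prove Theorem~\ref{main} for $m>n+1$. For $n=1$, the function
$u+s_1$ satisfies the first Painlev\'e equation in $x-\frac34s_1^2$, and the
theorem is Nishioka's~\cite{N2}. Let $n\ge2$, so that the case $m=3$ is already
proved. We use the following result of~\cite{FJM}.

\begin{theorem}[Freitag, Jaoui, Moosa]\label{fjm}
Consider a system $y'=G(y)$ of $d>1$ polynomial equations of first order over
an algebraically closed ordinary differential field of characteristic zero.
Suppose that any three distinct solutions, in any differential extension,
generate a field of transcendence degree $3d$. Then any $m$ distinct solutions
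generate a field of transcendence degree $md$.
\end{theorem}

In the language of~\cite{FJM}, the generic type of the system has order greater
than one and any three of its distinct realizations are independent. It is then
minimal and completely disintegrated.

To apply this, regard $s_0,\dots,s_n$ as differential indeterminates for one
derivation $\delta$. Let $\Omega_r$ be the algebraic closure of
$\C(s,s',\dots,s^{(r)})$ and let $\Omega=\bigcup\Omega_r$, so that
$\Omega_0=\kk$. Put $\hbar=1$ and extend $\delta$ to $\Omega[P^m]$ by
$\delta q=\sum_ks_k'\,\D_kq$ for each coordinate $q$.

\begin{lemma}
The ideals of $\Omega[P^m]$ preserved by $\delta$ are exactly the extensions of
the ideals of $\kk[P^m]$ preserved by all $\D_k$.
\end{lemma}

\emph{Proof}. Such extensions are clearly preserved by $\delta$. Conversely,
suppose that an ideal preserved by $\delta$ is defined over $\Omega_r$ with
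$r\ge1$, and let $G$ be an element of it with coefficients in $\Omega_r$. Then
$\delta G$ is affine in the $s_k^{(r+1)}$, which are algebraically independent
over $\Omega_r$. So their coefficients $\D G/\D s_k^{(r)}$ belong to the ideal.
An ideal preserved by these derivations of the coefficients is defined over
their common field of constants, which is $\Omega_{r-1}$. Thus we may take
$r=0$. Now $\delta G=\sum s_k'\D_kG$, and each $\D_kG$ belongs to the ideal for
the same reason. The lemma is proved.

\medskip
In both settings, the independence of any $m$ distinct solutions means that
every irreducible invariant subvariety of $P^m$ not contained in a diagonal
equals $P^m$. By the lemma, this property for~\eqref{sys} is equivalent to the
same property for the ordinary system over $\Omega$. It holds for $m=3$, and
therefore for all $m$ by Theorem~\ref{fjm}. This completes the proof of
Theorem~\ref{main}.

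\end{document}
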